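\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theor}{Theorem}[section]
\newtheorem{utver}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{predpol}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[theor]{Definition}
\newtheorem{rem}[theor]{Remark}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bs}{b}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}

\begin{document}
\title{The Newton Polytope of the Morse Discriminant of a Polynomial in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the support function of the Newton polytope of the Morse discriminant for Laurent polynomials with support $A\subset\Z^n$, for every $n$ and with no assumption on generic singularities. The formula is purely combinatorial unless the cone over $A$ has a face of width one, in which case one correction term appears. We also show that Voorhaar's conjecture on generic non-Morse univariate polynomials fails for a set of four exponents and holds for all sets of at least five.
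\end{abstract}
\tableofcontents

\section{Introduction}

The Newton polytope of the $A$-discriminant is known for supports $A$ of any dimension \cite{GKZ}. For the Morse discriminant, an explicit answer has been available only in one variable \cite{V}. In this paper we treat any number of variables.

Let $A\subset\Z^n\setminus\{0\}$ be a finite set. The polynomials $f=\sum_{a\in A}c_ax^a$ with support $A$ form the torus $(\C^*)^A$, and we regard them as functions on $T=(\C^*)^n$. Throughout, $A$ generates the group $\Z^n$, and the number $N$ of critical points of a generic $f$ is positive. If either condition fails, then no polynomial with a critical point is Morse.

\begin{defin}
A polynomial lies in the {\it caustic} if it has a degenerate critical point, and in the {\it Maxwell stratum} if two distinct critical points have the same value. Otherwise it is {\it Morse}.
\end{defin}

\begin{defin}
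Let $Z\subset(\C^*)^A$ be an irreducible hypersurface, given by an irreducible polynomial $h_Z$. A generic $f\in Z$ has isolated critical points $p$, with Milnor numbers $\nu_p$. Put
$$\mult(Z)=\sum_p(\nu_p-1)^2+\sum_{p\ne q,\ f(p)=f(q)}\nu_p\nu_q,$$
the second sum being over ordered pairs. The {\it Morse discriminant} is $\prod_Zh_Z^{\mult(Z)}$. We denote its Newton polytope by $\mathcal M_A$, and the support function of $\mathcal M_A$ by $\mu_A$.
\end{defin}

Thus $\mult(Z)>0$ exactly when a generic $f\in Z$ is not Morse. Under the following assumption the Morse discriminant is $h_m^2h_c$, as in \cite{V}, where $h_m$ and $h_c$ are the reduced equations of the divisorial parts of the Maxwell stratum and the caustic.

\begin{predpol}\label{ass}
Whenever $\mult(Z)>0$, a generic $f\in Z$ has a single degeneration: either one critical point with $\nu_p=2$, or one pair of nondegenerate critical points with equal values.
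\end{predpol}

For $n=1$, Voorhaar \cite{V} computed $\mathcal M_A$ up to a shift under Assumption \ref{ass}. She conjectured that the assumption holds for every $A$ that affinely generates $\Z$ and has $\max A-\min A\geqslant3$. Esterov and Voorhaar \cite{EV} rewrote her formula in terms of basecondary polytopes. Related univariate results are the degree computation in \cite{LZ} and the tropical Severi varieties of \cite{DHT}. For arbitrary $n$, Esterov \cite{E} found linear relations between the tropical classes of the codimension two strata of the $A$-discriminant. He pointed out that they lead, after a projection, to the polytope of non-Morse polynomials. Esterov, Vladimirov and Yuran \cite{EVY} determined the generic singularities of univariate $A$-discriminants with at least six monomials, under a mild arithmetic condition. Their theorem concerns one level set of $f$, whereas Assumption \ref{ass} also compares different level sets.

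Our main result, Theorem \ref{main}, is a formula for $\mu_A$ in every dimension. It does not use Assumption \ref{ass} and leaves no shift undetermined. One part of it is a sum over pairs of tropical critical points, which for $n=1$ is the formula of \cite{V}. The other part has no univariate counterpart: it is a combination of Newton polytopes of discriminants along which critical points leave the torus. The coefficients are combinatorial for all {\it wide} sets, which include all sets with $0$ in the interior of $\conv(A)$. For the other sets they contain a count of coincidences at infinity, for which we have no combinatorial expression.

Theorem \ref{conj} settles the conjecture of \cite{V}: it is false for $A=\{-3,-2,2,3\}$ and true for $|A|\geqslant5$. We do not classify the sets with three or four elements that satisfy it.

\begin{rem}
In the vector space $\C^A$ a coordinate hyperplane may consist of non-Morse polynomials, as $c_1=0$ does for $A=\{1,2,4,6,8\}$. Such components only shift the polytope. We disregard them, both in the discriminant and in the conjecture.
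\end{rem}

Section \ref{prelim} collects the tools. Section \ref{answer} states the results and gives examples. Section \ref{proof} proves the formula in six steps, and Section \ref{sconj} proves Theorem \ref{conj}.

\section{Preliminaries}\label{prelim}

We write $1_C$ for the indicator function of $C\subset A$ and $\Z C$ for the lattice generated by $C$. Covectors on $\R^n$ are regarded as functions on $A$.

\subsection{Blocks and adapted coordinates}

The {\it blocks} of a function $\varphi\colon A\to\R$ are its nonempty level sets, listed from the top down. For a block $C=\{\varphi=\tau\}$ put $M_C=\Z\{\varphi\geqslant\tau\}$ and $M'_C=\Z\{\varphi>\tau\}$. The {\it block equations} of $\varphi$ are
\begin{equation}\label{block}
\sum_{a\in C}c_ax^a\,a\in M'_C\otimes\C\qquad\text{for all blocks }C.
\end{equation}
They are the leading term equations of \cite{FOOO}. They have a solution with all $c_a\ne0$ if and only if $\varphi$ is {\it balanced}: every $a$ lies in the linear span of the elements $a'\ne a$ with $\varphi(a')\geqslant\varphi(a)$. The balanced functions form the Bergman fan used in \cite{DFS}.

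The {\it weight} $\omega(C)$ is the number of critical points of a generic $\sum_{a\in C}c_ax^a$ on the group $\mathrm{Hom}(M_C/M'_C,\C^*)$. Thus a given character $x$ of $M'_C$ has $\omega(C)$ extensions to $M_C$ that satisfy the equation of $C$, provided that the $c_a$, $a\in C$, are generic.

Put $y_a=c_ax^a$. The variety $X=\{(c,x):df(x)=0\}$ is the product of $T$ and the linear space $\{y:\sum y_aa=0\}$. So it is smooth and irreducible of dimension $|A|$. As $N>0$, the preimage of a hypersurface $Z$ in $X$ has dimension less than $|A|$, which is why a generic $f\in Z$ has isolated critical points.

Let $\bs(\varphi)$ be the maximum of $\sum_{e\in E}\varphi(e)$ over all bases $E\subset A$ of $\R^n$, and fix a maximizing $E$. Equivalently, $E$ contains a basis of each set $\{\varphi\geqslant\tau\}$. The functions $x_1,\dots,x_n$ and $y_a$, $a\notin E$, are the {\it adapted coordinates} $z$ on $X$. For $e\in E$, the function $y_e$ is a linear form in the coordinates $y_a$ with $\varphi(a)\leqslant\varphi(e)$. Keeping only the terms with $\varphi(a)=\varphi(e)$ gives a system equivalent to (\ref{block}).

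Let $\Hess=\det\big(\sum_ay_a\,aa^{\top}\big)$ be the Hessian of $f$ in the variables $\log x$. Then
\begin{equation}\label{jac}
\det\frac{\partial\log c}{\partial\log z}=\mathrm{const}\cdot\frac{\Hess}{\prod_{e\in E}y_e},\qquad \mathrm{const}\ne0.
\end{equation}
Indeed, pass to the coordinates $c_a$ ($a\notin E$) and $x^e$ ($e\in E$), and write $a=\sum a_ee$. Then $\partial\log c_e/\partial\log x^{e'}=-y_e^{-1}\sum_{a\in A}y_aa_ea_{e'}$.

Finally, let $P=\{\varphi\geqslant\tau\}$. For $a\in P$ let $r_a$ be the part of the linear form $y_a$ that involves coordinates indexed outside $P$. The {\it truncations}
$$c^P_a=(y_a-r_a)x^{-a}=c_a(1-r_a/y_a),\qquad a\in P,$$
depend only on $P$ and $E\cap P$. They are Laurent polynomials in $|P|$ variables: the $y_a$ with $a\in P\setminus E$, and the $x^m$ with $m$ in a basis of $\Z P$.

\subsection{Lifting leading terms}

Let $k\supset\C$ be algebraically closed, and let $K$ be the algebraically closed field of Hahn series over $k$ in decreasing real powers of $t$. The leading term of $g\in K^*$ is $\lt g=\bar g\,t^{\deg g}$. A tuple is {\it free} if its leading terms are algebraically independent over $\C$. For a complex Laurent polynomial $F$ in $r$ variables and $d\in\R^r$, let $\deg_dF$ be the weighted degree and $F^d$ the leading form. If $z$ is free of degree $d$, then $\lt F(z)=F^d(\lt z)$.

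\begin{lemma}\label{lift}
Let $F=(F_1,\dots,F_r)$ be complex Laurent polynomials in $z_1,\dots,z_r$.

(a) If the $F_j^d$ are algebraically independent, then $\deg_d\det(\partial\log F/\partial\log z)=0$.

(b) Let $g\in K^r$ be free. Then $z\mapsto\lt z$ is a bijection from the free solutions of $F(z)=g$ of degree $d$ onto the solutions of $F^d(z)=\lt g$ of the form $z_i=\bar z_it^{d_i}$, $\bar z_i\in k^*$.

(c) If $z$ and $F(z)$ are free and $\lt z'=\lt z$, then
$$\max_j\deg\big(F_j(z')/F_j(z)-1\big)=\max_i\deg(z'_i/z_i-1).$$
\end{lemma}

\begin{proof}
The entries of $\partial\log F/\partial\log z$ have degree at most $0$. Their parts of degree $0$ form the same matrix for $F^d$, so (a) is the Jacobian criterion. In (b) and (c) the field generated by $\lt z$ contains $r$ independent elements $F_j^d(\lt z)$. Hence $\lt z$ is free, the $F_j^d$ are independent, and the matrix at $\lt z$ is invertible over the valuation ring. Now (b) is Hensel's lemma and (c) is Taylor's formula.
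\end{proof}

\section{Statement of the Main Result}\label{answer}

\subsection{Tropical critical points}

Let $\gamma\colon A\to\R$. We call $\gamma$ {\it generic} if its values are linearly independent over $\Q$.

\begin{defin}
A covector $u$ is a {\it tropical critical point} of $\gamma$ if all blocks of its {\it height function} $\psi_u=\gamma+u$ have positive weight. The set of these points is denoted by $U_\gamma$.
\end{defin}

\begin{utver}\label{weights}
For every $\gamma$ we have $N=\sum_{u\in U_\gamma}\prod_C\omega(C)$. For generic $\gamma$, a covector $u$ lies in $U_\gamma$ if and only if $\gamma+u$ is balanced, and then $\omega(C)=[M_C:M'_C+\Z(C-C)]$.
\end{utver}

This computes the weight of any block $C$. It is the order of the torsion of $M_C/M'_C$ times the number $N$ for the image of $C$ modulo torsion.

\begin{defin}
Let $U$ be a finite set in which every element $u$ has a height function $\psi_u$ and a collection of weighted blocks on which $\psi_u$ is constant. Let $\omega_u(\lambda)$ be the product of the weights of the blocks of height at most $\lambda$, and put $m_u=\omega_u(+\infty)$. Put
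$$I_U(\lambda)=\sum m_u\,\omega_{u'}(\lambda),$$
the sum being over all $(u,u')\in U^2$ such that the functions $\max(\psi_u,\lambda)$ and $\max(\psi_{u'},\lambda)$ coincide. This is a step function, and the {\it contact sum} of $U$ is
$$D(U)=\sum_\lambda\lambda\,\big(I_U(\lambda)-I_U(\lambda-0)\big).$$
\end{defin}

The first part of the answer is the function
$$\Phi(\gamma)=D(U_\gamma)-2\sum_{u\in U_\gamma}m_u\bs(\gamma+u).$$

\subsection{The data at infinity}

For a covector $w\ne0$ let $\beta=\beta_w$ be its largest nonzero value on $A$. Put
$$G=\{w>\beta\},\qquad B=\{w=\beta\},\qquad Q=G\cup B.$$
The {\it type} of $w$ is $\sigma=(G,B,\operatorname{sign}\beta)$. It is {\it outer} if $\beta>0$, and then $G=\varnothing$. It is {\it inner} if $\beta<0$, and then $G=\{w=0\}$.

Fix $b_0\in B$. Let $Y_\sigma\subset(\C^*)^Q\times\mathrm{Hom}(\Z Q,\C^*)$ be given by $x^{b_0}=1$ and the equations of the blocks $G$ and $B$. It is empty or irreducible of dimension $|Q|-1$. We call $\sigma$ {\it essential} if its image in $(\C^*)^Q$ is dense in a hypersurface $Z$. In that case put $R_\sigma=h_Z^d$, where $d$ is the degree of $Y_\sigma\to Z$, and let $\rho_\sigma$ be the support function of the Newton polytope of $R_\sigma$. For $G=\varnothing$, the polynomial $R_\sigma$ is the usual $B$-discriminant. In general $\rho_\sigma$ is given by the ray-shooting rule of \cite{DFS}, in the following form.

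\begin{utver}\label{ray}
For generic $\gamma$ we have $\rho_\sigma(\gamma)=\sum_{b\in Q}\gamma(b)\sum_{(r,u)}[\Z Q:\Lambda_{r,u}]$. The inner sum is over all $r>0$ and all covectors $u$ on the span of $Q$ with $u(b_0)=0$ such that $\gamma-r1_b+u-L1_B$ is balanced on $Q$ for $L\gg0$. The lattice $\Lambda_{r,u}$ is generated by $b_0$ and the differences of elements of $Q\setminus b$ lying in a common block of this function. For inessential $\sigma$ the sums are empty.
\end{utver}

Write $\deg_w$ for the weighted degree in the coordinates adapted to $w$, where both $x^a$ and $y_a$ have degree $w(a)$.

\begin{defin}
For essential $\sigma$, let $W_\sigma$ be the set of covectors $w$ of type $\sigma$ whose blocks outside $Q$ have positive weight, scaled so that $\deg_w\Hess=\bs(w)-1$. We discard the block $G$. We give $B$ the weight $1/|\beta_w|$ and the height $\beta_w-1$. Every other block keeps its weight, and its height is the value of $w$. Put
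$$\kappa_\sigma=D(W_\sigma)-2\sum_{w\in W_\sigma}m_w\big(\bs(w)-1\big)+2\Big(N-\sum_{w\in W_\sigma}m_w\Big)\sum_{w\in W_\sigma}m_w\max(\beta_w-1,0).$$
\end{defin}

We shall see that each $w\in W_\sigma$ spans the space of covectors that are constant on its blocks. So $W_\sigma$ is found by a finite search.

Now let $f\in Z$ be generic, let $c_s$ be a variable of $h_Z$, and consider $f+\epsilon x^s$ as $\epsilon\to0$. The {\it limit} of a critical point $x$ is the limit of the vector $(x^a)_{a\in A}$ in $\C^A\cup\{\infty\}$.

\begin{defin}
An ordered pair of critical points is {\it accidental} if their limits are different, at least one of them leaves $T$, and their critical values have the same finite limit. Its weight is $1-\beta$ if one of the two vectors grows like $|\epsilon|^{-\beta}$ with $\beta>0$, and $1$ otherwise. Let $\varepsilon(Z)$ be the total weight of the accidental pairs.
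\end{defin}

\begin{defin}
A {\it cyclic face} of $A$ is a set $\{w=0\}$, where $w$ is a covector with $w\leqslant0$ on $A$ (possibly $w=0$), in which every element lies in the linear span of the others. The set $A$ is {\it wide} if every linear function with values in $\{0,1\}$ on a cyclic face vanishes on that face.
\end{defin}

If $0$ is interior to $\conv(A)$, then $A$ is the only face, and $A$ is wide. For $n=1$ every $A$ is wide. So is the set of nonzero lattice points of $j\Delta$, where $j\geqslant2$ and $\Delta\ni0$ is a lattice polytope, because each face is spanned by vectors $a$ such that $a,2a\in A$.

\subsection{The support function of the polytope $\mathcal M_A$}

Let $\mu_Z$ be the support function of the Newton polytope of $h_Z$.

\begin{theor}\label{main}
For every $n$, every $A$ and every $\gamma\colon A\to\R$ we have
\begin{equation}\label{formula}
\mu_A(\gamma)=\Phi(\gamma)+\sum_{a\in A}\Phi(-1_a)\gamma(a)+\sum_{\sigma\ \mathrm{essential}}\kappa_\sigma\rho_\sigma(\gamma)-\sum_Z\varepsilon(Z)\mu_Z(\gamma).
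\end{equation}
The last sum involves only the hypersurfaces $\{R_\sigma=0\}$, and it vanishes if $A$ is wide.
\end{theor}

The vertices of $\mathcal M_A$ are the gradients of (\ref{formula}) at generic points $\gamma$.

\begin{rem}
The same proof treats the caustic, taken with the multiplicities $\sum_p(\nu_p-1)$. For every $A$, wide or not, its support function is
$$\sum_{u\in U_\gamma}m_u\bs(\gamma+u)+\sum_\sigma\rho_\sigma(\gamma)\sum_{w\in W_\sigma}m_w\big(\bs(w)-1\big)$$
up to a linear function.
\end{rem}

\begin{theor}\label{conj}
Assumption \ref{ass} fails for $A=\{-3,-2,2,3\}$. It holds in each of the following cases:

(a) $n=1$, the set $A$ affinely generates $\Z$, and $|A|\geqslant5$;

(b) $A\cup\{0\}$ contains a translate of $\{a\in\Z^n_{\geqslant0}:a_1+\dots+a_n\leqslant3\}$.
\end{theor}

\subsection{Special case: one variable}

For $n=1$ there are no essential types. For generic $\gamma$, the points $u_j\in U_\gamma$ are the roots of the tropical polynomial $\max_a(\gamma(a)+au)$. The top block of $u_j$ consists of two exponents at a distance $d_j$ and has height $\lambda_j$. The other blocks are single exponents of heights $\lambda_{j,1}>\lambda_{j,2}>\cdots$. Let $b^j_l$ be the greatest common divisor of the first $l+1$ blocks. The weights are $d_j/b^j_0$, $b^j_0/b^j_1,\dots$, so
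$$\Phi(\gamma)=\sum_jd_j(d_j-3)\lambda_j+2\sum_{i<j}d_id_j\max(\lambda_i,\lambda_j)+\sum_{j}\sum_{l\geqslant1}d_j(b^j_{l-1}-b^j_l)(\lambda_{j,l}-\lambda_j).$$
Up to a linear function, this is the formula of \cite{V}. For $A=\{1,2,3,4\}$ the shift $(\Phi(-1_a))_a$ equals $(4,0,0,6)$, in agreement with the vertices listed there.

\subsection{Examples in several variables}

Let $f=x_2(c_1x_1^{-1}+c_2+c_3x_1)+c_4x_2^{-3}$. The support is wide and $N=8$. Put $g=(\gamma_1+\gamma_3)/2$ and $\rho=2\max(\gamma_2,g)$. A generic $\gamma$ has one tropical critical point.
\begin{itemize}
\item[--] If $\gamma_2>g$, its blocks $\{2,4\}$, $\{1,3\}$ have weights $4$, $2$ and heights $\lambda_1=(3\gamma_2+\gamma_4)/4$, $\lambda_2=\lambda_1+g-\gamma_2$. So $\Phi=48\lambda_1+8\lambda_2-16(\lambda_1+\lambda_2)$.
\item[--] If $\gamma_2<g$, its blocks $\{1,3,4\}$, $\{2\}$ have weights $8$, $1$. So $\Phi=(56-32)(3g+\gamma_4)/4$.
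\end{itemize}
In both cases $\Phi=13\rho-8g+6\gamma_4$. The only essential type has $B=\{1,2,3\}$, $R_\sigma=c_2^2-4c_1c_3$ and $\rho_\sigma=\rho$. Since $\Hess=24y_1y_4$, the set $W_\sigma$ consists of $w=(0,\frac14)$, with $m_w=4$. Hence $\kappa_\sigma=-9+4=-5$ and $\mu_A=8\rho$. To check this, note that the fourth powers of the critical values are proportional to $c_4(c_2\pm2\sqrt{c_1c_3})^3$. So the Morse discriminant is $(3c_2^2+4c_1c_3)^8$.

The last term of (\ref{formula}) does occur. The polynomial $x_2(c_1+c_2x_1+c_3x_1^2)+x_3(c_4+c_5x_2^2)$ has two critical points. Along $Z=\{c_2^2=4c_1c_3\}$ both have $x_3\to0$ and critical value tending to $0$, while their coordinates $x_2$ are opposite. So $\varepsilon(Z)=2$.

\section{Proof of the Main Result}\label{proof}

\subsection{Step 1: the discriminant of the critical values}

For critical points $x,x'$ write $v=f(x)$, $v'=f(x')$ and $y'_a=c_ax'^a$. Regard them as algebraic functions of $c$, and put $\partial_a=\partial/\partial c_a$. Since $x$ is critical,
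\begin{equation}\label{env}
\partial_av=x^a,\qquad\text{and therefore}\qquad\partial_bx^a=\partial_ax^b.
\end{equation}
As $A$ generates $\Z^n$, distinct critical points have distinct values. So
$$R=\prod_{x\ne x'}(v-v')\Big/\prod_x\Hess(x)^2$$
is a nonzero rational function of $c$. We compute its degree after two kinds of substitution $c\in K^A$.

{\it Setting $(\gamma)$.} Put $c_a=\bar c_at^{\gamma(a)}$, where the $\bar c_a$ are independent variables and $k$ is the algebraic closure of $\C(\bar c)$. Put $S=\varnothing$.

{\it Setting $(Z)$.} Let $h=h_Z$, let $S\subset A$ index the variables of $h$, and fix $s\in S$. Let $k$ be the algebraic closure of $\C(Z)$ and $\bar c\in Z(k)$ the generic point. Put $c_s=\bar c_s+t^{-1}$ and $c_a=\bar c_a$ for $a\ne s$. Then $\deg h(c)=-1$. We call a critical point {\it escaping} if $\deg x\ne0$, and {\it finite} otherwise.

Denote the two degrees of $R$ by $\deg_\gamma R$ and $\deg_ZR$. Factoring $R$ gives
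\begin{equation}\label{prod}
\deg_\gamma R=-\sum_Z\deg_ZR\cdot\mu_Z(\gamma)+(\text{a linear function of }\gamma).
\end{equation}

Let $D_a$ be the derivation $\partial/\partial\bar c_a$ of $k$, acting on the coefficients of a series; in $(Z)$ the independent variables are the $\bar c_a$ with $a\ne s$. In $(\gamma)$ we have $c_a\partial_a=\bar c_aD_a$. In $(Z)$ we have $\partial_s=d/d(t^{-1})$ and $\partial_a=D_a-(D_a\bar c_s)\partial_s$, where $D_a\bar c_s\ne0$ exactly for $a\in S$. Hence in both settings
\begin{equation}\label{der}
\deg(c_a\partial_ag)\leqslant\deg g+1_S(a),\quad\text{with equality if }a\in S\text{ and }\deg g\ne0.
\end{equation}
Applying this to $g=v-v'$ and using (\ref{env}), we get
\begin{equation}\label{ineq}
\deg(y_a-y'_a)-1_S(a)\leqslant\deg(v-v'),\quad\text{with equality if }a\in S\text{ and }\deg(v-v')\ne0.
\end{equation}

Let $F(c)$ be the tuple $(c_a)$, with $c_s$ replaced by $h(c)$ in setting $(Z)$. It is free. Let $x$ be any critical point in $(\gamma)$, or an escaping one in $(Z)$, and put $\varphi(a)=\deg y_a$. Then $(\bar c,\bar x)$ satisfies the block equations of $\varphi$, so $\varphi$ is balanced. Moreover, {\it the adapted coordinates $z$ of $x$ are free}. Indeed, the field $\C(\lt z)$ contains all $\lt c_a$. In $(Z)$ it also contains some $\lt x_i$ of nonzero degree, which is transcendental over $k$. So it has transcendence degree $|A|$.

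\subsection{Step 2: the finite critical points}

\begin{lemma}\label{fin}
In setting $(Z)$, the factors of $R$ that involve only finite points have total degree $-\mult(Z)$.
\end{lemma}

\begin{proof}
The finite points specialize to the critical points $p$ of the generic polynomial in $Z$, and $\nu_p$ of them specialize to $p$. Two points that specialize to $p\ne q$ give $\deg(v-v')=0$ if the values at $p$ and $q$ differ. Otherwise the degree is negative, so it equals $-1$ by (\ref{ineq}).

The point $p$ is a generic point of a divisor in the smooth variety $X$. Near it the map $X\to\C^A$ has the form $(z_1,z_2,\dots)\mapsto(z_1^\nu,z_2,\dots)$, where $\nu=\nu_p$. The functions $c$ and $x$ embed $X$, so two points specializing to $p$ have $\max_a\deg(x^a-x'^a)=-1/\nu$. By (\ref{ineq}), $\deg(v-v')=-1-1/\nu$. The Hessian is the Jacobian of this map up to a unit, so it has degree $-(\nu-1)/\nu$. The total for $p$ is $-(\nu^2-1)+2(\nu-1)=-(\nu-1)^2$.
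\end{proof}

\subsection{Step 3: the escaping critical points}

We work in setting $(Z)$. Suppose that $R_\sigma$ is a power of $h$, and let $w$ be a covector of type $\sigma$ whose blocks outside $Q$ have positive weight. Solve the block equations with coefficients $\bar c$ one after another. They have finitely many solutions with $\bar x^{b_0}=1$, and at least one. The covectors constant on the blocks generate a subtorus $T_w$ that preserves the equations, so $T_w$ is one-dimensional.

It also follows that the leading forms $c_a^w$, in adapted coordinates, parametrize a dense subset of $Z$. Hence $\deg_wh<0$, and $h^w$ and the $c_a^w$ with $a\ne s$ are algebraically independent. By (\ref{jac}) and Lemma \ref{lift}(a),
\begin{equation}\label{norm}
\deg_w\Hess=\bs(w)+\deg_wh.
\end{equation}
Thus $w\in W_\sigma$ if and only if $\deg_wh=-1$.

\begin{lemma}\label{esc}
Let $x$ be escaping, and let $w=\deg x$ have type $\sigma$.

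(a) $R_\sigma$ is a power of $h$, so that $S\subset Q$. Moreover $w\in W_\sigma$ and $\deg\Hess(x)=\bs(w)-1$.

(b) Rescale $\bar x$ along $w$ to get $\bar x^{b_0}=1$, and let $\eta\in Y_\sigma(k)$ be the resulting point over $\bar c$. The limit of $x$ and the pair $(\sigma,\eta)$ determine each other.

(c) Either $S\setminus G=B$ and all nonzero values of $w$ outside $B$ are at most $\beta-1$; or $S\subset G$, $\beta=-1$, and $A$ is not wide.
\end{lemma}

\begin{proof}
(a) The tuple $\bar c$ has transcendence degree $|A|-1$, and $\dim Y_\sigma=|Q|-1$. So $\eta$ is a generic point of $Y_\sigma$ and is algebraic over $\bar c|_Q$, while the remaining $\bar c_a$ are independent over $\bar c|_Q$. Hence $R_\sigma$ is a power of $h$, and the later blocks have positive weight. Since $z$ is free, $\deg_wh=\deg h(c)=-1$ and $\deg_w\Hess=\deg\Hess(x)$. Now use (\ref{norm}).

(b) The limit is $\infty$ for outer $\sigma$, and $(\bar x|_G,0)$ for inner $\sigma$. So $(\sigma,\eta)$ determines it. Conversely, the limit determines $G$, the sign of $\beta$, and the field $k_0=\C(\bar c|_G,\bar x|_G)$. By the equation of $G$, this field has transcendence degree at most $|G|$. So the differentials $d\bar c_a\in\Omega_{k/k_0}$, $a\notin G$, satisfy at most one linear relation.

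Applying $w$ to the equation of $B$ gives $\sum_B\bar c_b\bar x^b=0$. Differentiate this over $k_0$. The term $\sum_B\bar y_b\,d\log\bar x^b$ vanishes, because $\sum_B\bar y_bb$ lies in the span of $G$. So the unique relation is
\begin{equation}\label{rel}
\sum_{b\in B}\bar x^b\,d\bar c_b=0.
\end{equation}
It determines $B$ and the ratios of the $\bar x^b$, hence $\eta$.

(c) If $S\not\subset G$, then $dh=0$ is proportional to (\ref{rel}), so $S\setminus G=B$. Let $b\in B$ and $a\notin Q$ with $w(a)\ne0$. By (\ref{env}) and (\ref{der}), $w(a)+1=\deg\partial_bx^a=\deg\partial_ax^b\leqslant\beta$.

Now let $S\subset G$ and $b\in B$, so that $\partial_b=D_b$. By (\ref{rel}), $D_b$ does not annihilate $k_0$. So $D_b\bar x^a\ne0$ for some $a\in G$, and $\deg\partial_ax^b=\deg\partial_bx^a=0$. As $\beta<0$, (\ref{der}) gives $\beta=-1$.

Next, $v_0=\sum_G\bar c_a\bar x^a$ satisfies $dv_0=\sum_G\bar x^ad\bar c_a$ in $\Omega_{k/\C}$. So $v_0$ lies in the algebraic closure $k_1$ of $\C(\bar c|_G)$, and
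$$\bar x^a=D_av_0-\bar x^sD_a\bar c_s\qquad\text{for }a\in G\setminus s.$$
Since $D_b$ annihilates $k_1$ but not $k_0$, the element $\bar x^s$ is transcendental over $k_1$. The degree of $\bar x^m$ as a rational function of $\bar x^s$ (numerator minus denominator) is linear in $m\in\Z G$. It equals $1_S$ on the cyclic face $G$, so $A$ is not wide.
\end{proof}

We call the set of escaping points with given $(\sigma,\eta)$ a {\it cluster}.

\subsection{Step 4: the difference of two critical values}

The next lemma is the key to the formula. It shows that $\deg(v-v')$ can be read off from the leading terms of $x$ and $x'$, however many terms of $v$ and $v'$ cancel.

\begin{lemma}\label{key}
Let $x\ne x'$ be critical points, and put $\psi(a)=\deg y_a-1_S(a)$ and $\psi'(a)=\deg y'_a-1_S(a)$. In setting $(Z)$ assume that $x$ is escaping, and that $\deg(v-v')\ne0$ if its type is inner. Then
$$\deg(v-v')=\max\big\{\max(\psi(a),\psi'(a)):\ \lt x^a\ne\lt x'^a\big\}.$$
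\end{lemma}

\begin{proof}
Put $\lambda=\deg(v-v')$ and $\varphi(a)=\deg y_a$. Let $J$ be the set of $a$ for which (\ref{ineq}) is an equality. If $\lt x^a\ne\lt x'^a$, then the left side of (\ref{ineq}) is $\max(\psi(a),\psi'(a))$. So it suffices to find such an $a$ in $J$. Suppose there is none. Then $\psi>\lambda$ on $J$.

We claim that $J\ne\varnothing$, and that $\psi\geqslant\tau$ on $S$, where $\tau=\min_J\psi$. In $(\gamma)$ this follows from $v-v'=\sum(y_a-y'_a)$. In $(Z)$ with $\lambda\ne0$ we have $S\subset J$. In the remaining case $\lambda=0$, the type is outer, and $S=B$. Since both points are critical,
$$v-v'=\sum_a\big(1-w(a)/\beta\big)(y_a-y'_a).$$
So $J$ contains some $a\notin S$. It has $w(a)>0$, and Lemma \ref{esc}(c) gives $\tau\leqslant w(a)\leqslant\beta-1$, which is the value of $\psi$ on $S$. This proves the claim.

Thus $P=\{\varphi\geqslant\tau\}$ equals $\{\psi\geqslant\tau\}$ and contains $J\cup S$. By (\ref{ineq}) and the choice of $\tau$,
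\begin{equation}\label{exact}
\max_{a\in P}\deg(y'_a/y_a-1)=\lambda-\tau<0.
\end{equation}
Let $\tilde c$ and $\tilde c'$ be the values of the truncation $c^P$ at $x$ and $x'$, in the coordinates adapted to $\varphi$. We have $\deg r_a(y)<\tau$. Also $\deg r_a(y-y')<\lambda$, because $P\supset J\cup S$. Together with (\ref{exact}) this gives, for $a\in P$,
$$\deg\frac{\tilde c_a-c_a}{c_a}<\tau-\varphi(a)\leqslant-1_S(a),\qquad
\deg\frac{\tilde c'_a-\tilde c_a}{c_a}<\lambda-\varphi(a)\leqslant\lambda-\tau-1_S(a).$$
Consider the entries $F_a$, $a\in P$, of the tuple $F$, and recall that $\deg h(c)=-1$ in $(Z)$. The first estimate shows that $\lt F_a(\tilde c)=\lt F_a(c)$, so these entries are free. The second shows that $\deg(F_a(\tilde c')/F_a(\tilde c)-1)<\lambda-\tau$.

Apply Lemma \ref{lift}(c) to the $|P|$ Laurent polynomials $F_a(c^P)$. Their variables are free at $x$, and by (\ref{exact}) they have the same leading terms at $x'$. We obtain $\deg(x'^m/x^m-1)<\lambda-\tau$ for all $m\in\Z P$. Since $y'_a/y_a=x'^a/x^a$, this contradicts (\ref{exact}).
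\end{proof}

\subsection{Step 5: counting pairs}

\begin{lemma}\label{count}
(a) In setting $(\gamma)$ there are $m_u$ critical points of degree $u$ for each $u\in U_\gamma$, and no others. The sum of $\deg(v-v')$ over ordered pairs $x\ne x'$ is $D(U_\gamma)$.

(b) In setting $(Z)$ let $R_\sigma=h^d$, and let $\eta$ be one of the $d$ points of $Y_\sigma$ over $\bar c$. Then the same holds for the cluster $(\sigma,\eta)$, with $W_\sigma$ in place of $U_\gamma$.
\end{lemma}

\begin{proof}
For the statements about sums, it is enough to show that $I(\lambda)$ is the number of pairs $(x,x')$ with $\deg(v-v')\leqslant\lambda$, including those with $x=x'$.

(a) By Lemma \ref{lift}(b), the critical points of degree $u$ correspond bijectively to the solutions $\bar x$ of the block equations of $\gamma+u$. Solving block by block gives $m_u$ solutions. By Lemma \ref{key}, $\deg(v-v')\leqslant\lambda$ means that $\max(\psi_u,\lambda)=\max(\psi_{u'},\lambda)$ and that $\bar x'=\bar x$ on $\{\psi_u>\lambda\}$. For given $x$ and such $u'$, the remaining blocks leave $\omega_{u'}(\lambda)$ choices of $\bar x'$.

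(b) By Lemma \ref{lift}(b), the points of the cluster of degree $w\in W_\sigma$ correspond to the solutions $\bar x$ of the block equations that lie over $\eta$ and satisfy
\begin{equation}\label{last}
h^w=\partial_sh(\bar c).
\end{equation}
(The lift has the correct $c_s$, because $\bar c_s$ is a simple root of $h$.) The solutions of the block equations alone form finitely many $T_w$-orbits. Each orbit lies over the generic point of $Z$, so by dimension no nonzero complex polynomial in $z$ vanishes on it. Hence $h^w$ and $\bar x^{b_0}$ are nonzero homogeneous functions on it, of degrees $-1$ and $\beta$. So each orbit contains $1/|\beta|$ times as many solutions of (\ref{last}) as of $\bar x^{b_0}=1$. This gives $m_w$ points.

If $S\subset G$, then $\beta_w=-1$ for all $w\in W_\sigma$ by Lemma \ref{esc}(c). Then $B$ has weight $1$, and raising its height to $-1$ does not change $I$. So in all cases we may take the heights to be $\psi=w-1_S$ on $A\setminus G$.

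Lemma \ref{key} applies to every pair in the cluster, because in an inner cluster all critical values have the same limit. Fix $x$, $\lambda$ and $w'$ with $\max(\psi,\lambda)=\max(\psi',\lambda)$. We must show that exactly $\omega_{w'}(\lambda)$ points $x'$ of degree $w'$ have $\bar x'=\bar x$ on $P=G\cup\{\psi>\lambda\}$. There are three cases.
\begin{itemize}
\item[--] $P=G$. All $m_{w'}=\omega_{w'}(\lambda)$ points qualify.
\item[--] $P\ne G$ and $B\not\subset P$. By Lemma \ref{esc}(c), the type is outer, and $P=\{w=0\}=\{w'=0\}$ is the block that follows $B$ for both covectors. The condition on $\bar x'$ is $T_{w'}$-invariant and selects one solution of the equation of this block. The count is $1/\beta_{w'}$ times the product of the weights of the later blocks, as required.
\item[--] $B\subset P$. Then $P=\{w>\lambda\}=\{w'>\lambda\}$, $w=w'$ on $P$, and $\lambda<w(a)-1$ for $a\in S$. Choose adapted bases that agree on $P$. For $a\in S$ we have $\deg_w(c_a-c_a^P)\leqslant\lambda-w(a)<-1$. So $h^w$ is the leading form of $h(c^P)$, and so is $h^{w'}$. Hence (\ref{last}) for $\bar x'$ follows from (\ref{last}) for $\bar x$. The blocks outside $P$ leave $\omega_{w'}(\lambda)$ choices.\qedhere
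\end{itemize}
\end{proof}

\begin{proof}[Proof of Propositions \ref{weights} and \ref{ray}]
The formula for $N$ is contained in Lemma \ref{count}(a). Let $\gamma$ be generic and $\gamma+u$ balanced, with $j$ blocks. The values of $\gamma$ span a $\Q$-space of dimension at most $j+n$, so $j\geqslant|A|-n$. The block equations, as linear equations on $y$, have a solution space of dimension $|A|-n$, to which every block contributes. So each block $C$ contributes a line, with a coordinate $y_C$. The monomial map $((y_C),x)\mapsto c$ is then a map of tori of equal dimension. It is finite, because the image of its tropicalization contains $\gamma$. So all weights are positive. The equation of $C$ prescribes the values of $x$ on $C-C$, which gives the stated index.

For Proposition \ref{ray}, substitute $c_a=\bar c_at^{\gamma(a)}$ for $a\in Q\setminus b$. By the Newton polygon, the exponent of $c_b$ in the $\gamma$-leading monomial of $R_\sigma$ is the number of roots $c_b$ of degree less than $\gamma(b)$. Counted with multiplicity, the roots correspond to the points of $Y_\sigma(K)$ with the given $c_a$. Now $Y_\sigma$ is open in the product of a torus and the space of relations of the configuration $G\sqcup(B\bmod G)$, so Lemma \ref{lift}(b) applies as before. The points with $\deg c_b=\gamma(b)-r$ and $\deg x=u$ correspond to the solutions of the block equations of $\gamma-r1_b+u-L1_B$, with $\bar c_b$ unknown. The same dimension count turns these into a finite monomial map $((y_C),x)\mapsto(c_a)_{a\ne b}$, whose degree is $[\Z Q:\Lambda_{r,u}]$.
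\end{proof}

\subsection{Step 6: computing the support function}

In setting $(\gamma)$, formula (\ref{jac}) and Lemma \ref{lift}(a) give $\deg\Hess(x)=\bs(\gamma+u)$. With Lemma \ref{count}(a) this yields $\deg_\gamma R=\Phi(\gamma)$.

In setting $(Z)$ it remains to treat the pairs with different limits that are not both finite. For such a pair, $\delta=\max_a\deg(x^a-x'^a)$ equals $\beta$ if one of the points is outer, and $0$ otherwise. By (\ref{ineq}), $\deg(v-v')$ is $0$ or $\delta-1$, and it is at least $\delta-1$. So it equals $\max(\delta-1,0)$ unless the pair is accidental, in which case it equals $\delta-1$. Together with Lemmas \ref{fin}, \ref{esc} and \ref{count}(b), this gives
$$\deg_ZR=-\mult(Z)+\sum_{\sigma:\ R_\sigma=h^d}d\,\kappa_\sigma-\varepsilon(Z).$$
Substituting into (\ref{prod}) proves (\ref{formula}) up to a linear function. No $h_Z$ is divisible by $c_a$, so $\mu_A$, $\rho_\sigma$ and $\mu_Z$ all vanish at $-1_a$. This determines the linear function. By Lemma \ref{esc}(a), $\varepsilon(Z)\ne0$ only if $Z=\{R_\sigma=0\}$ for some $\sigma$.

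Finally, let $A$ be wide, and suppose that $(x,x')$ is accidental. We may assume that $x$ is escaping and that the limit of $x'$ is not $\infty$. Then $G'=\{w'=0\}$ is a cyclic face, equal to $A$ if $x'$ is finite. By (\ref{ineq}), $x^a-x'^a$ tends to $0$ exactly for $a\notin S$.

Suppose that $x$ is inner. Then $G'\setminus G\subset S\setminus G\subset B$, so $w/\beta$ takes values in $\{0,1\}$ on $G'$. Hence $G'\subset G$. So $x'$ is escaping too, and by symmetry $G'=G$. Then $S\subset G$, which contradicts Lemma \ref{esc}(c).

Suppose that $x$ is outer. Then $S=B$, and outside $S$ we have $w\leqslant0$, with equality exactly on $G'\setminus S$. Again $w/\beta$ takes values in $\{0,1\}$ on $G'$, so $G'\cap S=\varnothing$. Hence $x'$ is escaping, and its block $B'$ equals $S$ by Lemma \ref{esc}(c). The covector $w/\beta-w'/\beta_{w'}$ vanishes on $G'\cup S$ and is negative on the rest of $A$. So $G'\cup S$ is a cyclic face, and $w/\beta=1_S$ on it. This contradiction completes the proof of Theorem \ref{main}.\qed

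\section{Generic Non-Morse Polynomials}\label{sconj}

We now prove Theorem \ref{conj}. For $A=\{-3,-2,2,3\}$ the polynomials
$$c_2(x^2+\tau^2x^{-2})+c_3(x^3+\tau^3x^{-3})=g(x+\tau/x),\qquad g(y)=c_2(y^2-2\tau)+c_3(y^3-3\tau y),$$
form a hypersurface. Generically $g$ has two critical points, and each has two preimages $x$. This gives two pairs of equal critical values, so Assumption \ref{ass} fails.

Let now $f$ be a generic point of a hypersurface $Z$, so that its critical points vary analytically along $Z$. Each degeneration of $f$ gives a conormal vector to $Z$ at $f$. For a pair $p\ne p'$ with equal values it is the functional $g\mapsto g(p)-g(p')$, obtained by differentiating $f(p)=f(p')$. For a degenerate point $p$ it is $g\mapsto\partial_\xi g(p)$, where $\xi$ is any vector in the kernel of the Hessian; it is obtained by differentiating $df(p)=0$. All these functionals are proportional.

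\subsection{Sets containing a simplex}

In case (b), the span of the monomials in $A\cup\{0\}$ separates subschemes of $T$ of length at most $4$. Our functionals annihilate the constants, and each is supported on a subscheme of length $2$. So there is one degeneration, and if it is a degenerate point, then it has corank $1$.

If $\nu_p\geqslant3$, there is a smooth arc $\alpha$ through $p$, varying with $f\in Z$, along which $df=O(s^3)$. Differentiate $f(\alpha(s))=f(p)+O(s^4)$ along $Z$. This shows that $g\mapsto(g\circ\alpha)'(0)$ and $g\mapsto(g\circ\alpha)''(0)$ are both conormal. They are independent, which is a contradiction.

\subsection{One variable: constant ratios}

We turn to case (a). A point with $\nu_p\geqslant3$ imposes three independent linear conditions on $(c_ap^a)$, so it occurs only in codimension $2$. Write a degeneration as $(x,qx)$, with $q=1$ for a degenerate point. Its conormal vector is $(x^a[a]_q)_{a\in A}$, where $[a]_q=(q^a-1)/(q-1)$ and $[a]_1=a$. We first show that at most one degeneration has a ratio $q$ that is constant on $Z$.

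Rolle's theorem, applied to $|\ell_1(a)|^2-|\lambda|^2|\xi|^{2a}|\ell_2(a)|^2$, gives the following fact. Both this fact and the M\"obius relation (\ref{mob}) below appear in \cite[Section 2]{EVY}.
\begin{itemize}
\item[$(*)$] Let $\ell_1,\ell_2$ be polynomials of degrees at most $d_1,d_2$. If $\ell_1(a)=\lambda\xi^a\ell_2(a)\ne0$ for more than $2d_1+2d_2+1$ integers $a$, then $|\xi|=1$ and $|\ell_1/\ell_2|$ is constant on $\R$.
\end{itemize}

Let $q\ne1$ be constant. The vectors $(c_ax^a)$ fill a set of dimension at least $|A|-2$, and they annihilate the functions $a$, $a(q^a-1)$ and $q^a-1$. So $(q^a-1)\ell(a)=\delta a$ on $A$, where $\ell\ne0$ has degree at most $1$. If $\delta=0$, then $q^a\ne1$ for exactly one $a$, and this forces $c_a=0$. So we may take $\delta=1$. Also $\ell(0)\ne0$, since $q^a$ is not constant on $A$. Put $\ell_x=\ell$ and $\ell_{qx}(a)=\ell(a)+a$. Then
\begin{equation}\label{mob}
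q^a=\ell_{qx}(a)/\ell_x(a)\qquad\text{for all }a\in A\cup\{0\}.
\end{equation}
This set has at least six elements. By $(*)$, $|q|=1$, and $\ell_x,\ell_{qx}$ have degree $1$ and non-real conjugate roots. Applying automorphisms of $\C$ to (\ref{mob}), we see that $q$ is algebraic and all its conjugates have modulus $1$.

For a degenerate point put $\ell_x=1$. For every point $x$ of a degeneration with constant ratio, the conormal vector is proportional to $(ax^a/\ell_x(a))$. So any two such points satisfy
\begin{equation}\label{two}
\ell_x(a)/\ell_{\tilde x}(a)=\lambda\,(x/\tilde x)^a\qquad\text{for all }a\in A.
\end{equation}
In particular, $x=\tilde x$ if and only if $\ell_x$ and $\ell_{\tilde x}$ are proportional. If $\tilde x$ is degenerate, then $(*)$ makes every $\ell_x$ constant, so there is no second degeneration. Otherwise each point determines its partner. Two different pairs therefore give four distinct points $x_1,\dots,x_4$, whose polynomials $\ell$ have distinct roots $\zeta_1,\dots,\zeta_4$. We show that then $q$ is an algebraic integer and is not a root of unity. This contradicts Kronecker's theorem.

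We use the metric tree spanned by a finite subset of $\mathbb P^1(\C_p)$, with $\val p=1$. Its vertices are discs, and it is invariant under M\"obius maps. For rational points it lies in the Bruhat--Tits tree, so its edges have integer lengths and its vertices have valence at most $p+1$.

{\it The number $q$ is not a root of unity.} Otherwise (\ref{mob}) maps six integers to six distinct roots of unity. Take $p=2$. The tree of the integers is trivalent, so it has four vertices. The difference of two distinct roots of unity has valuation at most $1$, with equality only for opposite roots. So all vertices of their tree lie within distance $1$ of the unit disc. Hence the four vertices form a tripod with edges of length $1$, and each outer vertex carries a pair with $q^a=-q^{a'}$. The three differences $a-a'$ are odd multiples of half the order of $q$, so they have equal valuations.

On the other hand, let the central vertex of the tree of the integers be a disc of radius $2^{-j}$. Two of its neighbours are smaller discs, and their pairs have $\val(a-a')=j+1$. The third is a larger disc, and its pair has $\val(a-a')<j$. This is a contradiction.

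{\it The number $q$ is an algebraic integer.} Otherwise identify $\C$ with some $\C_p$ so that $\val q\ne0$. Then for each $i$ there is a $j$ with $\val x_i\ne\val x_j$. Take $a_1<\dots<a_5$ in $A$. By (\ref{two}), $\val\frac{a-\zeta_i}{a-\zeta_j}$ is strictly monotone in $a$. So $a_1,\dots,a_5$ branch off the path between $\zeta_i$ and $\zeta_j$ at distinct consecutive points $o_1,\dots,o_5$. The points $o_2,o_3,o_4$ are the vertices of the tree of $a_1,\dots,a_5$, so their mutual distances are at least $1$. Hence every $\zeta_i$ branches off the ray from $o_3$ to $a_1$, or the ray from $o_3$ to $a_5$, at a distance greater than $1$ from $o_3$.

Let $\mathbb D_1$ and $\mathbb D_5$ be the two disjoint open discs seen from $o_3$ in these directions. Choose a coordinate $s$ with $\mathbb D_5=\{\val s>0\}$ and $s(a_5)=0$. The $\zeta_i$ that lie in $\mathbb D_5$ have $\val s>1$. By (\ref{two}), the function
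$$H(\zeta)=(a_1-\zeta)^{a_2-a_3}(a_2-\zeta)^{a_3-a_1}(a_3-\zeta)^{a_1-a_2}$$
takes the same value at all $\zeta_i$. The form $d\log H$ is a nonzero multiple of $d\zeta/\prod_{l\leqslant3}(\zeta-a_l)$. It has no poles in $\mathbb D_5$, and its only zero is a simple one at $\infty$. Put $e=2$ if $\infty\in\mathbb D_5$, and $e=1$ otherwise. Up to a constant factor, $\log(H/H(a_5))=\sum_{l\geqslant1}g_ls^l/l$, where all $g_l$ are integral and $g_e$ is a unit. For $\val s>1$ the term with $l=e$ strictly dominates all later terms, because $\val l\leqslant l-e$ for $l>e$. By the Newton polygon, $\mathbb D_5$ contains at most $e$ of the $\zeta_i$. The same argument, with $a_3,a_4,a_5$, applies to $\mathbb D_1$. At most one of the two discs contains $\infty$, so there are at most three points $\zeta_i$. This is a contradiction.

\subsection{One variable: varying ratios}

Let $\Psi(q)$ be the class of $([a]_q)_{a\in A}$ in the quotient of $(\C^*)^A$ by the vectors $(\lambda\xi^a)$. Then $\Psi(1/q)=\Psi(q)$. The previous subsection shows that $[a]_q\ne0$ for a constant ratio $q$. So $\Psi$ is defined at the ratios of all degenerations of $f$, and it takes the same value at them.

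It suffices to prove that a generic fibre of $\Psi$ is $\{q,1/q\}$. Indeed, if one ratio varies along $Z$, then all ratios are equal after reordering the pairs. The conormal vector then determines $x$, because $A$ affinely generates $\Z$.

Put $q=e^{2z}$. Modulo affine functions of $a$,
\begin{equation}\label{exp}
\log[a]_q\equiv\log\sinh az\equiv\log a+\frac{a^2z^2}{6}-\frac{a^4z^4}{180}+\cdots.
\end{equation}
So $\Psi$ is not constant. By L\"uroth's theorem, it is the composition of a rational function $\pi(q)$ and a map that is birational onto its image. By (\ref{exp}), $\pi$ has local degree $2$ at $q=1$, and $z^2$ is a local coordinate at $\pi(1)$. It remains to exclude a point $q_0\ne1$ with $\pi(q_0)=\pi(1)$. At such a point $\Psi$ is regular, so the order of $[a]_q$ at $q_0$ is an affine function of $a\in A$.

Suppose that $q_0$ is $0$ or $\infty$; by symmetry, $q_0=0$. Then $\min(a,0)$ is affine on $A$, so all elements of $A$ have the same sign. The equality $\Psi(0)=\Psi(1)$ makes $\log|a|$ affine on $A$. This is impossible by strict concavity.

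Suppose that $q_0=e^{2z_0}\in\C^*$. The order is affine with values in $\{0,1\}$, so it is constant. It is $0$, because $q_0\ne1$ and $A$ generates $\Z$. Near $z_0$ the expansion (\ref{exp}) holds with $z^2$ replaced by a holomorphic function $\chi(z)$ that vanishes at $z_0$. Put $\theta(a)=a\coth az_0$. Differentiating once and twice at $z_0$ gives
$$\theta(a)\equiv\frac{\chi'a^2}{6},\qquad a^2-\theta(a)^2\equiv\frac{\chi''a^2}{6}-\frac{\chi'^2a^4}{90}.$$
The functions $1,a,\dots,a^4$ are independent on $A$. Comparing the coefficients of $a^4$ gives $\chi'^2/36=\chi'^2/90$. So $\chi'=0$ and $\theta$ is affine on $A$. Since $\Psi(q_0)=\Psi(1)$, both functions $\theta(a)\pm a=ae^{\pm az_0}/\sinh az_0$ have the form $\lambda\xi^a$. By $(*)$ both are constant, although their difference is $2a$. This completes the proof of Theorem \ref{conj}.\qed

\end{document}
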